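\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\bar{\mathsf T}}
\newcommand{\M}{\mathsf M}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\K}{\mathsf K}
\newcommand{\h}{\mathbf h}
\newcommand{\la}{\lambda}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\begin{center}
\textbf{\Large Antiperiodic spin-1/2 $XXZ$ chains by Cramer's rule:}\\[4pt]
\textbf{\Large A short proof of the complete spectrum and form factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
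\textbf{Abstract}\quad We give a short proof of Niccoli's theorems on the inhomogeneous antiperiodic $XXZ$ chain: \textsf{I)} the spectrum of the transfer matrix is simple and is the solution set of $N$ quadratic equations, with explicit eigenstates; \textsf{II)} scalar products are determinants; \textsf{III)} local operators are reconstructed from the monodromy matrix; \textsf{IV)} form factors of local spins are determinants. The transfer matrix is itself a solution of the quadratic equations, so Cramer's rule can be applied to its difference with a numerical solution. The resulting identity produces the eigenstates and their scalar products, and its derivative with respect to a parameter produces the longitudinal form factor. The proof of the spectrum and form factor theorems uses no interpolation formula, no Baxter equation and no computation of Sklyanin's measure.
\end{quote}

\section{Introduction}

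Antiperiodic boundary conditions destroy the conservation of the magnetization in the $XXZ$ chain, and with it the reference eigenstate of the algebraic Bethe ansatz. The eigenvalues were first studied by a Q-operator \cite{BBOY} and by the functional version of Sklyanin's separation of variables (SOV) \cite{Sk,NWF}. Niccoli \cite{N} then solved the inhomogeneous chain in its original space of states. He characterized all eigenvalues and eigenstates, proved that the spectrum is simple, and wrote the form factors of $\sigma_n^-$ and $\sigma_n^z$ as single determinants.\footnote{These are Theorems 3.3, 6.1 and 6.2 of \cite{N}. All references are to the arXiv text of May 2012.}

His proof computes the action of the Yang-Baxter generators on a left and a right SOV basis, finds the pairing of these bases by a recursion, solves a discrete system of Baxter equations, and resums the resulting expansions. Maillet and Niccoli \cite{MN} later simplified the spectral part by generating the basis with the transfer matrix itself, whose action is then found by interpolation; the pairing is treated in that setting in \cite{MNV}. The form factor computation of Pei and Terras \cite{PT} takes the SOV actions and the pairing as its input.

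Here we prove Niccoli's theorems without those computations. They are Theorems \ref{th:spec}, \ref{th:minus} and \ref{th:z} below.\footnote{Remark 1 makes the hypothesis of \cite{N} precise, and Remark 3 corrects two misprints in its form factor formulae.} The only result taken from the literature is the Yang-Baxter relation \eqref{RTT}.

\subsection{Motivation for the use of Cramer's rule}

The eigenvalues of the transfer matrix $\T(\la)$ satisfy $N$ quadratic equations. The difference of two solutions $t,t'$ is a null vector of an $N\times N$ matrix $\Phi(t,t')$, so that
\[
\bigl(t(\la)-t'(\la)\bigr)\det\Phi(t,t')=0 .
\]
This null vector is used in \cite[Corollary 4.1]{N} to check orthogonality, once the eigenstates and the scalar product formula are known. Such linear systems are also the basis of the functional SOV method \cite{CGL,GLRV,GPR}.

Our observation is that the identity holds over any commutative algebra, and that $\T$ is a solution. We may therefore take $t'=\T$. The identity then says that $\det\Phi(t,\T)$ maps every vector into the eigenspace of $t$, and this constructs the eigenstates. Acting with a left eigenstate replaces $\T$ by its eigenvalue, and this gives the scalar product.

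\section{Antiperiodic 6-vertex chain}

\subsection{Yang-Baxter algebra and transfer matrix}

Fix nonzero complex numbers $q,\eta_1,\dots,\eta_N$, and put $[z]=z-z^{-1}$ and $c=[q]$. Let
\[
R(\la)=\begin{pmatrix}[q\la]&0&0&0\\0&[\la]&c&0\\0&c&[\la]&0\\0&0&0&[q\la]\end{pmatrix}.
\]
This matrix is symmetric, conserves the number of down spins, and commutes with $\sigma^x\otimes\sigma^x$ and with the permutation $P$. The label $0$ denotes an auxiliary space $\mathbb C^2$, and we write $\widetilde Y=\sigma_0^yY^{t_0}\sigma_0^y$, where $t_0$ is transposition in that space. One reads off
\begin{equation}\label{R}
R(1)=cP,\qquad R(\la)R(1/\la)=[q\la][q/\la],\qquad \widetilde R_{0n}(\la/q)=-R_{0n}(1/\la).
\end{equation}
The monodromy matrix and the antiperiodic transfer matrix of the chain $\mathcal H=(\mathbb C^2)^{\otimes N}$ are
\[
\M_0(\la)=R_{0N}(\la/\eta_N)\cdots R_{01}(\la/\eta_1)=\begin{pmatrix}\mathsf A(\la)&\B(\la)\\ \C(\la)&\D(\la)\end{pmatrix},
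\qquad \T=\tr_0(\sigma_0^x\M_0)=\B+\C .
\]
The Yang-Baxter relation \cite{F} reads
\begin{equation}\label{RTT}
R_{00'}(\la/\mu)\M_0(\la)\M_{0'}(\mu)=\M_{0'}(\mu)\M_0(\la)R_{00'}(\la/\mu).
\end{equation}
As usual, it implies $[\T(\la),\T(\mu)]=0$. Otherwise we need only one of its entries:
\begin{equation}\label{DB}
[\la/\mu]\,\D(\la)\B(\mu)+c\,\B(\la)\D(\mu)=[q\la/\mu]\,\B(\mu)\D(\la).
\end{equation}

Each term of $\B$ or $\C$ contains an odd number of factors $c$. Hence the matrix elements of $\T(\la)$ lie in the space
\[
\mathcal P=\operatorname{span}(e_1,\dots,e_N),\qquad e_k(\la)=\la^{2k-N-1}.
\]
Let $\K$ be the number of down spins. Since $\B$ raises it by one and $\C$ lowers it by one,
\begin{equation}\label{K}
\T(\la)\K-\K\T(\la)=\C(\la)-\B(\la).
\end{equation}
With the signs of \cite{N}, set
\[
a(\la)=-\prod_{j=1}^N[q\la/\eta_j],\qquad d(\la)=\prod_{j=1}^N[\la/\eta_j],\qquad \Delta_j=a(\eta_j)\,d(\eta_j/q).
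\]
The state $\ket0$ with all spins up satisfies $\D(\la)\ket0=d(\la)\ket0$, and $\bra0$ is its transpose. We assume throughout that
\begin{equation}\label{gen}
\text{the $2N$ numbers }\ \eta_j^2,\ \ \eta_j^2/q^2\ \text{ are pairwise distinct.}
\end{equation}
In particular $c\ne0$ and $\Delta_j\neq0$. The parameter $q$ may be a root of unity.

\medskip\noindent\textbf{Remark 1.} The condition printed in \cite{N} is $\eta_j\ne q^{i}\eta_k$ for $j\neq k$ and $i=0,\pm1$. It has to be read up to sign, as in \cite{PT}, and with $q^2\ne1$; this is \eqref{gen}. Indeed, \eqref{gen} holds exactly when the denominators in the basis \eqref{basis}, which is that of \cite{N}, are all nonzero.

\subsection{The monodromy matrix at the inhomogeneities}

For sites $n\ne m$ write $R_{nm}=R_{nm}(\eta_n/\eta_m)$. By \eqref{R} and \eqref{gen}, $R_{nm}R_{mn}$ is a nonzero scalar. Thus the operators
\[
U_n=R_{n,n-1}\cdots R_{n1},\qquad W_n=R_{nN}\cdots R_{n,n+1}
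\]
are invertible.

\begin{lemma}\label{lem:site}
For every site $n$ and every $2\times2$ matrix $X$,
\begin{gather}
\tr_0\bigl(X_0\M_0(\eta_n)\bigr)=c\,U_nX_nW_n,\label{site}\\
\T(\eta_n)\,\T(\eta_n/q)=\Delta_n .\label{inv}
\end{gather}
\end{lemma}

\begin{proof}
The factor of $\M_0(\eta_n)$ at site $n$ is $cP_{0n}$. Moving the other factors through it gives $\M_0(\eta_n)=c\,U_nP_{0n}W_n$. Since $\tr_0(X_0P_{0n})=X_n$, this proves \eqref{site}.

The map $Y\mapsto\widetilde Y$ reverses the order of the factors of $\M_0$. So \eqref{R} gives
\[
\widetilde\M_0(\la/q)=(-1)^NR_{01}(\eta_1/\la)\cdots R_{0N}(\eta_N/\la),\qquad
\M_0(\la)\widetilde\M_0(\la/q)=-a(\la)d(\la/q).
\]
Hence $\widetilde\M_0(\eta_n/q)=-\Delta_nc^{-1}W_n^{-1}P_{0n}U_n^{-1}$. As $\tr_0(\sigma_0^x\widetilde\M_0)=-\T$, we obtain
$\T(\eta_n/q)=\Delta_n(c\,U_n\sigma_n^xW_n)^{-1}=\Delta_n\T(\eta_n)^{-1}$.
\end{proof}

\section{The $\T(\la)$-spectral problem}

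\subsection{SOV basis}

We use the Vandermonde determinant in the form
\begin{equation}\label{V}
V(z_1,\dots,z_m)=\prod_{k<j}[z_j/z_k]=\det_{1\le j,k\le m}\bigl(z_j^{\,2k-m-1}\bigr).
\end{equation}
For $\h\in\{0,1\}^N$ put
\[
V_\h=V(\eta_1q^{-h_1},\dots,\eta_Nq^{-h_N}),\qquad
d_\h(\la)=\prod_j[\la q^{h_j}/\eta_j],\qquad
\T_\h=\prod_j\T(\eta_j)^{h_j}.
\]
Fix a square root $\nu$ of $V_{\mathbf 0}\neq0$, and define
\begin{equation}\label{basis}
\ket\h=\frac1\nu\prod_j\Bigl(\frac{\B(\eta_j)}{a(\eta_j)}\Bigr)^{h_j}\ket0,\qquad
\bra\h=\frac1\nu\bra0\prod_j\Bigl(\frac{\C(\eta_j)}{d(\eta_j/q)}\Bigr)^{h_j}.
\end{equation}

\begin{lemma}\label{lem:basis}
With the factors in any order,
\[
\T_\h\ket0=\prod_j\B(\eta_j)^{h_j}\ket0,\qquad \bra0\T_\h=\bra0\prod_j\C(\eta_j)^{h_j}.
\]
These form bases of $\mathcal H$ and $\mathcal H^*$, and $\D(\la)\ket\h=d_\h(\la)\ket\h$.
\end{lemma}

\begin{proof}
Suppose that $\D(\la)v=d_\h(\la)v$ and $h_n=0$. Then $\D(\eta_n)v=0$. By \eqref{site},
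\[
\C(\eta_n)=c\,U_n\sigma_n^+W_n,\qquad \D(\eta_n)=c\,U_n\sigma_n^-\sigma_n^+W_n
\]
have the same kernel, so $\T(\eta_n)v=\B(\eta_n)v$. By \eqref{DB} with $\mu=\eta_n$, the operator $\D(\la)$ multiplies this vector by $d_\h(\la)[q\la/\eta_n]/[\la/\eta_n]$, which is $d_\h(\la)$ with $h_n$ changed to $1$. Induction from $v=\ket0$ gives the formula for $\T_\h\ket0$ and its $\D$-eigenvalue.

The $2^N$ vectors $\T_\h\ket0$ are nonzero by \eqref{inv}, and their eigenvalues $d_\h$ are distinct functions by \eqref{gen}. So they form a basis. Finally, $R$ is symmetric, so transposition sends $\B$ and $\C$ to the operators $\C$ and $\B$ of the chain with its sites in reverse order. The result for that chain, transposed, is the statement about covectors.
\end{proof}

In particular $\T_\h\ket0$ has $h_1+\dots+h_N$ down spins, and therefore
\begin{equation}\label{vac}
\bra0\T_\h\ket0=\delta_{\h,\mathbf 0}.
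\end{equation}

\subsection{Cramer's rule for two solutions}

Let $\mathcal A$ be a commutative unital $\mathbb C$-algebra. A \emph{solution over $\mathcal A$} is an element $x(\la)$ of $\mathcal A\otimes\mathcal P$ such that
\begin{equation}\label{sys}
x(\eta_j)\,x(\eta_j/q)=\Delta_j,\qquad j=1,\dots,N.
\end{equation}
By \eqref{inv}, $\T$ is a solution over the algebra that it generates. For two solutions $x,y$ and a parameter $\kappa$, define the $N\times N$ matrix $\Phi_\kappa=\Phi_\kappa(x,y)$ by
\[
(\Phi_\kappa)_{jk}=e_k(\eta_j)+\kappa\,w_j\,e_k(\eta_j/q),\qquad w_j=x(\eta_j)y(\eta_j)/\Delta_j,
\]
and write $\Phi=\Phi_1$. Linearity in the rows and \eqref{V} give
\begin{equation}\label{exp}
\det\Phi_\kappa=\sum_\h V_\h\prod_j(\kappa w_j)^{h_j}.
\end{equation}

\begin{lemma}\label{lem:cramer}
Let $e(\la)$ be the row with entries $e_k(\la)$, and $u$ the column with entries $y(\eta_j)$. Then
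\begin{align}
\bigl(x(\la)-y(\la)\bigr)\det\Phi&=0,\label{cr0}\\
\bigl(x(\la)-y(\la)\bigr)\,\partial_\kappa\det\Phi_\kappa\big|_{\kappa=1}
&=-2\det\begin{pmatrix}\Phi&u\\ e(\la)&y(\la)/2\end{pmatrix}.\label{cr1}
\end{align}
\end{lemma}

\begin{proof}
Let $f$ be the column of coefficients of $\kappa x-y$, so that $e(\la)f=\kappa x(\la)-y(\la)$. By \eqref{sys} we have $w_jx(\eta_j/q)=y(\eta_j)$ and $w_jy(\eta_j/q)=x(\eta_j)$. Hence
\[
(\Phi_\kappa f)_j=\kappa x(\eta_j)-y(\eta_j)+\kappa\bigl(\kappa y(\eta_j)-x(\eta_j)\bigr)=(\kappa^2-1)\,u_j .
\]
Multiply on the left by $e(\la)\adj(\Phi_\kappa)$, where $\adj$ denotes the adjugate matrix:
\[
\bigl(\kappa x(\la)-y(\la)\bigr)\det\Phi_\kappa=(\kappa^2-1)\,e(\la)\adj(\Phi_\kappa)\,u .
\]
At $\kappa=1$ this is \eqref{cr0}. Differentiating at $\kappa=1$ shows that the left side of \eqref{cr1} equals $2e(\la)\adj(\Phi)u-x(\la)\det\Phi$. By \eqref{cr0} we may replace $x(\la)$ by $y(\la)$ here. The result is the right side of \eqref{cr1}, expanded along its last row and column.
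\end{proof}

\subsection{Characterization of the spectrum}

An eigenvalue of $\T$ is a function $t(\la)$ for which the operators $\T(\la)$ have a common eigenvector. As in \cite{N}, \emph{simple} means that each common eigenspace has dimension one.

\begin{theorem}\label{th:spec}
The spectrum of $\T$ is simple. It consists exactly of the functions $t\in\mathcal P$ such that
\[
t(\eta_j)\,t(\eta_j/q)=a(\eta_j)\,d(\eta_j/q),\qquad j=1,\dots,N.
\]
The right and left eigenspaces of $t$ are spanned by
\begin{align}
\ket t&=\sum_\h V_\h\prod_j\Bigl(\frac{t(\eta_j)}{d(\eta_j/q)}\Bigr)^{h_j}\ket\h
=\frac1\nu\det\Phi(t,\T)\ket0,\label{right}\\
\bra t&=\sum_\h V_\h\prod_j\Bigl(\frac{t(\eta_j)}{a(\eta_j)}\Bigr)^{h_j}\bra\h
=\frac1\nu\bra0\det\Phi(t,\T).\label{left}
\end{align}
\end{theorem}

\begin{proof}
Every eigenvalue lies in $\mathcal P$ and satisfies the equations, by \eqref{inv}.

Conversely, let $t\in\mathcal P$ satisfy them. The two expressions in \eqref{right} agree by \eqref{exp} and Lemma \ref{lem:basis}, and so do those in \eqref{left}. The states are nonzero, because their coefficient at $\h=\mathbf 0$ is $V_{\mathbf 0}$. They are eigenstates with eigenvalue $t$ by \eqref{cr0} with $(x,y)=(t,\T)$.

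Any right eigenvector $v$ for $t$ has coordinates $\bra0\T_\h v=\prod_jt(\eta_j)^{h_j}\,\bra0v$, so it is determined by the number $\bra0v$. The same argument applies on the left.
\end{proof}

\noindent\textbf{Remark 2.} These are the eigenstates of \cite{N}, with the free constants $Q_t(\eta_j)$ and $\bar Q_t(\eta_j)$ of that paper set to $1$. Another choice multiplies $\ket{t'}$ by $\prod_jQ_{t'}(\eta_j)$ and $\bra t$ by $\prod_j\bar Q_t(\eta_j)$. Correspondingly, it multiplies row $j\le N$ of each determinant for $\bra t\cdots\ket{t'}$ below by $\bar Q_t(\eta_j)Q_{t'}(\eta_j)$.

\section{Scalar products}

Let $t,t'$ be eigenvalues, possibly equal. From now on $w_j=t(\eta_j)t'(\eta_j)/\Delta_j$.

\begin{proposition}\label{pr:diag}
If $F\ket\h=F_\h\ket\h$ for all $\h$, then
\begin{equation}\label{diag}
\bra tF\ket{t'}=\sum_\h F_\h V_\h\prod_jw_j^{h_j}.
\end{equation}
In particular $\langle t|t'\rangle=\det\Phi(t,t')$, which vanishes for $t\ne t'$.
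\end{proposition}

\begin{proof}
By \eqref{left} and \eqref{vac}, $\langle t|0\rangle=V_{\mathbf 0}/\nu=\nu$. Since $\bra t$ is an eigenstate, Lemma \ref{lem:basis} gives $\langle t|\h\rangle=\prod_j(t(\eta_j)/a(\eta_j))^{h_j}$. Inserting the expansion \eqref{right} of $\ket{t'}$ proves \eqref{diag}. The last statement follows from \eqref{exp} and \eqref{cr0}.
\end{proof}

The form factors need nothing more. For completeness, we show that \eqref{cr0} also yields Sklyanin's measure and the formula of \cite{N} for general separate states.

\begin{proposition}
We have $\sum_\h V_\h\ket\h\bra\h=\mathbb I$. For arbitrary functions $\alpha_j,\beta_j$, the states
$\bra\alpha=\sum_\h V_\h\prod_j\alpha_j(\eta_jq^{-h_j})\bra\h$ and
$\ket\beta=\sum_\h V_\h\prod_j\beta_j(\eta_jq^{-h_j})\ket\h$ satisfy
\[
\langle\alpha|\beta\rangle=\det_{1\le j,k\le N}\Bigl(\sum_{h=0}^1(\alpha_j\beta_je_k)(\eta_jq^{-h})\Bigr).
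\]
\end{proposition}

\begin{proof}
Let $x$ and $y$ be left and right multiplication by $\T$ on $\operatorname{End}(\mathcal H)$. They are commuting solutions, and $\det\Phi(x,y)$ sends $\nu^{-2}\ket0\bra0$ to $J=\sum_\h V_\h\ket\h\bra\h$. By \eqref{cr0}, $J$ commutes with $\T(\la)$. By \eqref{vac}, it fixes $\ket0$. So it fixes every $\T_\h\ket0$, and $J=\mathbb I$. Thus $V_\h\langle\h|\h'\rangle=\delta_{\h,\h'}$, and the determinant follows from \eqref{V} by linearity in the rows.
\end{proof}

\section{Reconstruction of local operators}

The next formula is the antiperiodic version \cite{N} of the solution of the inverse problem \cite{KMT,MT}. We prove it directly, by the usual cancellation of $R$-matrices.

\begin{proposition}\label{pr:rec}
Let $G_n=\T(\eta_1)\cdots\T(\eta_n)$, with $G_0=\mathbb I$. For every $2\times2$ matrix $X$,
\[
X_n=G_{n-1}\,\tr_0\bigl(X_0\sigma_0^x\M_0(\eta_n)\bigr)\,G_n^{-1}.
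\]
\end{proposition}

\begin{proof}
By \eqref{site}, the right side is $(G_{n-1}U_n)X_n(G_{n-1}U_n)^{-1}$. It suffices to show that $G_{n-1}U_n$ acts trivially on site $n$. We claim that, up to a nonzero scalar,
\[
G_{n-1}U_n\propto\prod_{j<n}\bigl(\sigma_j^xR_{jN}\cdots R_{j,n+1}\bigr),
\]
with $j$ increasing from left to right. This is clear for $n=1$. If it holds for $n$, then $\T(\eta_n)=c\,U_n\sigma_n^xW_n$ gives
\[
G_nU_{n+1}\propto\Bigl(\prod_{j\le n}\sigma_j^xR_{jN}\cdots R_{j,n+1}\Bigr)R_{n+1,n}\cdots R_{n+1,1}.
\]
For $j=n,n-1,\dots,1$ in turn, the factors remaining between $R_{j,n+1}$ and $R_{n+1,j}$ act neither on site $j$ nor on site $n+1$. The pair therefore cancels to a scalar, and the claim holds for $n+1$.
\end{proof}

\section{Form factors of the local operators}

\subsection{Preliminary comments}

Put
\[
\Pi_n=\frac{\prod_{j<n}t(\eta_j)}{\prod_{j\le n}t'(\eta_j)}
=\frac{\prod_{j<n}t(\eta_j)\prod_{j\le n}t'(\eta_j/q)}{\prod_{j\le n}a(\eta_j)d(\eta_j/q)} .
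\]
Let $s^z=\operatorname{diag}(1/2,-1/2)$; this is the operator called $\sigma^z$ in \cite[Theorem 6.2]{N}. Proposition \ref{pr:rec} with $X=\sigma^-$ and $X=s^z$ gives
\begin{equation}\label{ff}
\bra t\sigma_n^-\ket{t'}=\Pi_n\bra t\D(\eta_n)\ket{t'},\qquad
\bra ts_n^z\ket{t'}=\tfrac12\Pi_n\bra t\C(\eta_n)-\B(\eta_n)\ket{t'}.
\end{equation}
We evaluate both by \eqref{diag}, taking $F=\D(\eta_n)$ for the first and $F=\K$ for the second.

\subsection{Results}

\begin{theorem}\label{th:minus}
For all eigenvalues $t,t'$ and every site $n$,
\[
\bra t\sigma_n^-\ket{t'}=\Pi_n\det_{N+1}\mathcal S,
\]
where, for $1\le j\le N$ and $1\le k\le N+1$,
\[
\mathcal S_{jk}=\eta_j^{\,2k-N-2}+w_j\,(\eta_j/q)^{2k-N-2},\qquad
\mathcal S_{N+1,k}=\eta_n^{\,2k-N-2}.
\]
\end{theorem}

\begin{proof}
By \eqref{V}, $d_\h(\eta_n)V_\h=V(\eta_1q^{-h_1},\dots,\eta_Nq^{-h_N},\eta_n)$. Hence the sum \eqref{diag} for $F=\D(\eta_n)$ is the expansion of $\det\mathcal S$ by linearity in its first $N$ rows. Now use \eqref{ff}.
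\end{proof}

\begin{theorem}\label{th:z}
For all eigenvalues $t,t'$ and every site $n$,
\[
\bra ts_n^z\ket{t'}=-\Pi_n\det_{N+1}\begin{pmatrix}\Phi(t,t')&u\\ e(\eta_n)&t'(\eta_n)/2\end{pmatrix},
\qquad u_j=t'(\eta_j).
\]
\end{theorem}

\begin{proof}
Since $\K\ket\h=(h_1+\dots+h_N)\ket\h$, equations \eqref{K}, \eqref{diag} and \eqref{exp} give
\[
\bra t\C(\la)-\B(\la)\ket{t'}=\bigl(t(\la)-t'(\la)\bigr)\bra t\K\ket{t'}
=\bigl(t(\la)-t'(\la)\bigr)\,\partial_\kappa\det\Phi_\kappa(t,t')\big|_{\kappa=1}.
\]
Apply \eqref{cr1} at $\la=\eta_n$, and then \eqref{ff}.
\end{proof}

\noindent\textbf{Remark 3.} These are Theorems 6.1 and 6.2 of \cite{N}, with two misprints corrected. In the first, the entry printed as $\Phi_{j,k+1/2}$ must be $\Phi_{j,k-1/2}=\mathcal S_{jk}$. In the second, the corner entry printed as $1/2$ must be $t'(\eta_n)/2$; this matters only for $t=t'$. The case $N=1$ shows that both changes are needed. There $\T=c\sigma^x$, and for $t=t'=c$ both eigenstates have components $(1,1)$. The two form factors are thus $1$ and $0$, as our formulae give, whereas the printed entries give $\eta_1^2/q^2$ and $1-1/c$.

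\section{Conclusion}

\subsection{Results}

The spectrum and form factor theorems of \cite{N} follow from the local factorization \eqref{site} and the inversion relation \eqref{inv}, the single exchange relation \eqref{DB}, and Cramer's rule. The following steps of the SOV proofs have been removed:
\begin{itemize}
\item the formulae for $\B(\la)$, $\C(\la)$ or $\T(\la)$ on the basis, and the discrete Baxter equations, are replaced by \eqref{cr0};
\item the computation of the pairing $\langle\h|\h'\rangle$ is replaced by the single number $\langle t|0\rangle$;
\item the resummation of the action of $\C(\eta_n)$ is replaced by \eqref{K} and the derivative \eqref{cr1}.
\end{itemize}
As in \cite{N}, the inhomogeneities satisfy \eqref{gen}, and we make no claim about the homogeneous limit.

\subsection{Comparison with other SOV-type results}

Several ingredients are known. The basis $\T_\h\ket0$, the fact that it reproduces Sklyanin's basis, and the deduction of simplicity from it belong to the approach of Maillet and Niccoli \cite{MN}. The relation \eqref{inv} is in \cite{N}, and it is the starting point of the off-diagonal Bethe ansatz \cite{CYSW}. Lemma \ref{lem:site} and Proposition \ref{pr:rec} use the standard technique of \cite{KMT,MT}.

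For numerical $x,y$, the identity \eqref{cr0} is \cite[Corollary 4.1]{N}. The functional SOV method derives measures from linear systems of this kind \cite{CGL,GLRV}, and form factors from their dependence on the twist \cite{GPR}. Our parameter $\kappa$ plays the role of the twist, and $\det\Phi_\kappa$ is the twisted overlap determinant of \cite{PT}. A different linear system explains the determinants of the algebraic Bethe ansatz \cite{BS}.

Up to a scaling of its rows, $\Phi$ is a Bezoutian matrix of the system \eqref{sys}. In commutative algebra it is classical that the Bezoutian produces dual bases and eigenvectors of multiplication operators \cite{SS,MP}. We borrow this idea, but use no theorem of that theory. What is new here, to our knowledge, is to evaluate the Bezoutian on the transfer matrix itself. One determinant then proves that every solution of \eqref{sys} is an eigenvalue, constructs its eigenstates, and fixes their scalar products.

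\end{document}
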